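\documentclass[a4paper,11pt,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\hyp}[1]{\textup{(H$_{\textup{#1}}$)}}
\DeclareMathOperator{\dist}{dist}
\title{Relaxation of bistable solutions for one-dimensional\\ gradient systems without generic hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Bistable solutions of $u_t=-\nabla V(u)+\D u_{xx}$ on the real line are studied for an arbitrary coercive potential of class $C^2$ and an arbitrary diffusion matrix. Risler proved that those of finite asymptotic energy approach a standing terrace, under two generic hypotheses on $V$, and asked whether these hypotheses are needed. It is shown here, with neither of them, that the asymptotic energy is nonnegative, that the solution spreads over a distance $o(\sqrt t)$ only, and that it approaches the stationary solutions of finite energy outside a set of times of finite logarithmic measure. No time has to be excluded if the critical points at the relevant level are local minima, however degenerate. Resolutions into terraces follow when these points are isolated. Two smooth counterexamples show that, in general, the exceptional times cannot be removed and the profiles in the terrace need not converge.
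\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the large time behaviour of solutions of
\begin{equation}\label{sys}
u_t=-\nabla V(u)+\D u_{xx},\qquad x\in\R,\quad u(x,t)\in\R^d,
\end{equation}
where $\D$ is a positive definite symmetric matrix. Write $|v|_\D^2=v\cdot\D v$. Formally, \eqref{sys} is the gradient flow of the energy $\int(\frac12|u_x|_\D^2+V(u))\,dx$. On the whole line this energy may be infinite, or may decrease to $-\infty$, and it does not force convergence by itself.

The global study of \emph{bistable} solutions, which are close to stable equilibria at both ends of space, goes back to Fife and McLeod \cite{FM}. In the scalar case, zero number arguments now give precise results under weak assumptions \cite{MP,PP}, but they are not available for systems. For systems with a nonnegative potential and nondegenerate wells, B\'ethuel, Orlandi and Smets \cite{BOS} showed that solutions of finite energy come close to chains of stationary fronts. Degenerate wells are treated in \cite{BS} for scalar equations. For general bounded solutions, Gallay and Slijep\v cevi\'c \cite{GS} obtained local convergence to equilibria for most times.

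The closest earlier work is Risler's relaxation theorem \cite[Theorem~1]{R}, which allows sign-changing potentials and solutions of infinite energy. It describes the bistable solutions of finite asymptotic energy under two generic hypotheses. The first requires all critical points of $V$ at the level of the two end states to be nondegenerate minima. The second requires the stationary solutions connecting them to form a totally disconnected set. The first two unsolved questions of \cite[\S2.7.6]{R} ask whether these hypotheses can be dropped.

The purpose of this paper is to determine what remains true without them. Theorem~\ref{thm1} holds for every potential, outside a thin set of times. Theorem~\ref{thm2} removes this set when the critical points are minima, and contains Risler's theorem. Theorem~\ref{thm3} shows that the statement one would like best, with neither a hypothesis nor exceptional times, is false.

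The positive results come from two observations. The boundary of the region occupied by a stable state has a square integrable speed, so that the solution spreads over a length $\ell=o(\sqrt t)$. And the negative part of the energy is controlled by $\ell^2$ times the dissipation, whatever the potential is. The main counterexample rests on a different mechanism: on a long plateau at a saddle point, a small forcing which costs little energy can produce an oscillation of size one.

\section{Assumptions, notation, and statement of the results}

\subsection{Bistable solutions and asymptotic energy}

The potential $V:\R^d\to\R$ is always of class $C^2$ and satisfies
\begin{equation}\tag{H$_{\textup{coerc}}$}
\liminf_{|u|\to\infty}\ u\cdot\nabla V(u)/|u|^2>0 .
\end{equation}
Initial conditions belong to the uniformly local Sobolev space $H^1_{\rm ul}(\R,\R^d)$. Let $m_-$ and $m_+$ be nondegenerate local minimum points in the same level set of $V$, normalized so that $V(m_\pm)=0$. A solution is \emph{bistable}, connecting $m_-$ to $m_+$, if $\limsup_{x\to\pm\infty}|u(x,t)-m_\pm|\to0$ as $t\to\infty$. Its kinetic, energy and Hamiltonian densities are
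\[
k=|u_x|_\D^2,\qquad e=\tfrac12k+V(u),\qquad H=\tfrac12k-V(u).
\]
The following facts are taken from \cite[\S\S2.3 and 3.2]{R}. They require no generic hypothesis.
\begin{itemize}
\item[(F1)] Solutions are global. For $t\ge1$ and $0<\alpha<1$, the maps $t\mapsto u(\cdot,t)$ and $t\mapsto u_t(\cdot,t)$ are bounded and continuous with values in $C_b^{2,\alpha}$ and $C_b^{0,\alpha}$ respectively.
\item[(F2)] For a bistable solution and every large enough $c$, there are positive $C,\nu$ such that $|u(x,t)-m_\pm|\le Ce^{-\nu t}$ for $\pm x\ge ct$.
\item[(F3)] For such a $c$, the quantity $\E(t)=\int_{-ct}^{ct}e\,dx$ has a limit $\E_\infty\in\{-\infty\}\cup\R$, independent of $c$. It is called the \emph{asymptotic energy}.
\end{itemize}

\subsection{Stationary solutions and standing terraces}

Let $Z=\{p\in\R^d:V(p)=0,\ \nabla V(p)=0\}$. This set is compact. Balls and distances in $\R^d$ refer to $|\cdot|_\D$.

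\begin{definition}[connection]
A \emph{connection} is a bounded solution $\phi:\R\to\R^d$ of $\D\phi''=\nabla V(\phi)$ such that $\frac12|\phi'|_\D^2=V(\phi)$ and $\E[\phi]:=\int_\R|\phi'|_\D^2<\infty$. The set of connections, constant ones included, is denoted by $\Psi$, and $I(\Psi)=\{(\phi(\xi),\phi'(\xi)):\phi\in\Psi,\ \xi\in\R\}$.
\end{definition}

By uniform continuity, $\phi'$ and $\phi''$ tend to $0$ at $\pm\infty$. So a connection approaches $Z$ at both ends, and it has limits there if $Z$ is finite.

\begin{definition}[chains and terraces]
Let $Z$ be finite. A \emph{chain} is a sequence of $q\ge0$ nonconstant connections $\phi_i$, going from $p_{i-1}$ to $p_i$, with $p_0=m_-$ and $p_q=m_+$. Its \emph{energy} is $\sum_i\E[\phi_i]$. Given positions $x_1<\dots<x_q$, let
\[
\mathcal T(x)=m_-+\sum_{i=1}^q\bigl[\phi_i(x-x_i)-p_{i-1}\bigr].
\]
The solution is \emph{resolved into chains} along a set $G$ of times if a chain and positions can be chosen for every large $t\in G$ in such a way that
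\[
\sup_x|u(x,t)-\mathcal T(x)|\to0\quad\text{and}\quad\min_i\,(x_{i+1}-x_i)\to\infty\quad\text{as }t\to\infty\text{ in }G.
\]
It \emph{approaches a standing terrace} if this holds for all large times, with a fixed chain and with positions of class $C^1$ satisfying $x_i'(t)\to0$.
\end{definition}

\subsection{Hypotheses on the potential}

The two generic hypotheses of \cite{R} are the following.
\begin{description}
\item[\hyp{only-min}] Every point of $Z$ is a nondegenerate minimum point.
\item[\hyp{disc}] The nonconstant connections, normalized to enter for the last time at $\xi=0$ a given small ball around their limit at $+\infty$, form a totally disconnected set for the topology of compact convergence.
\end{description}
Call $p\in Z$ a \emph{star-shaped minimum} if, for some $\gamma>0$ and all $u\ne p$ near $p$,
\begin{equation}\label{star}
(u-p)\cdot\nabla V(u)\ge\gamma V(u)>0 .
\end{equation}
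Every strict minimum near which $V$ is convex is star-shaped, however flat it is. The following weaker hypotheses appear in some of the conclusions below.
\begin{description}
\item[\hyp{min}] Every point of $Z$ is a local minimum point, possibly degenerate and non-isolated.
\item[\hyp{star}] Every point of $Z$ is either a star-shaped minimum or a nondegenerate critical point of any index. In particular $Z$ is finite.
\item[\hyp{sep}] The set $Z$ is finite, and some neighbourhood of $Z$ contains the range of no nonconstant connection. Moreover, every set of nonconstant connections which is connected for the topology of uniform convergence on the half-lines $[a,\infty)$ consists of translates of one function.
\end{description}

\subsection{Main results}

\begin{theorem}[relaxation for an arbitrary potential]\label{thm1}
For every bistable solution, the following assertions are equivalent:
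\begin{itemize}
\item[\rm(a)] $\E_\infty>-\infty$;
\item[\rm(b)] $\E_\infty\ge0$;
\item[\rm(c)] for every $\eps>0$, $\ \sup_{\pm x\ge\eps\sqrt t}|u(x,t)-m_\pm|\to0$ as $t\to\infty$.
\end{itemize}
If they hold, then $\sup_x|u_t|\to0$, and there is a set $G\subset[1,\infty)$ with $\int_{[1,\infty)\setminus G}dt/t<\infty$ such that the following holds as $t\to\infty$ in $G$.
\begin{enumerate}
\item $\sup_x|H|\to0$, $\ \int_{-ct}^{ct}|H|\,dx\to0$, and $\int_{-ct}^{ct}|u_x|_\D^2\,dx\to\E_\infty$.
\item $\sup_x\dist\bigl((u,u_x),I(\Psi)\bigr)\to0$.
\item If $Z$ is finite, then $u$ is resolved into chains of energy at most $\E_\infty$. Under \hyp{star}, the chains can be taken of energy exactly $\E_\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}[relaxation at all times]\label{thm2}
Assume \hyp{min}, and let $u$ be a bistable solution with $\E_\infty>-\infty$.
\begin{enumerate}
\item $\sup_x|H|\to0$ as $t\to\infty$, and conclusions 2 and 3 of Theorem~\ref{thm1} hold with $G=[1,\infty)$.
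\item Under \hyp{sep}, the solution approaches a standing terrace. Its energy is at most $\E_\infty$, with equality under \hyp{star}.
\end{enumerate}
\end{theorem}

\begin{theorem}[counterexamples]\label{thm3}
Let $\D$ be the identity. In each of the following cases there are a coercive Morse function $V$ of class $C^\infty$ and a bistable solution with $\E_\infty>-\infty$ having the stated property.
\begin{enumerate}
\item \textup{($d=46$)} For some $x_n\in\R$ and $t_n\to\infty$, the functions $u(x_n+\cdot,t_n)$ converge locally uniformly to a nonconstant periodic stationary solution with Hamiltonian $1/2$. In particular, conclusion 2 of Theorem~\ref{thm1} fails for $G=[1,\infty)$.
\item \textup{($d=17$)} Hypothesis \hyp{only-min} holds, and $u$ approaches no standing terrace.
\end{enumerate}
\end{theorem}

\subsection{Additional remarks and comments}

\subsubsection{Comparison with earlier results}

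Hypothesis \hyp{only-min} implies \hyp{min} and \hyp{star}, and $\Psi$ is then the set of bistable stationary solutions of \cite{R}. Together with \hyp{disc} it implies \hyp{sep}. Indeed, the first half of \hyp{sep} follows from Lemma~\ref{virial}. For the second half, connections enter the normalizing ball transversally \cite{R}, so normalization is continuous from the half-line topology to the topology of compact convergence. Thus Theorems~\ref{thm1} and~\ref{thm2} contain \cite[Theorem~1]{R}.

Even under \hyp{only-min} they give more. The bound $o(t)$ on the spreading becomes $o(\sqrt t)$, and a resolution with the exact energy holds without \hyp{disc}. For $\D$ equal to the identity, the nonnegativity of $\E_\infty$ was also obtained by Risler with travelling frames \cite{R2,R3}, a method which is specific to that case.

As for the two questions of \cite{R}, the approach to stationary solutions survives arbitrary degeneracy of the minima, once connections to degenerate points are admitted. It does not survive the presence of nondegenerate saddle points, and \hyp{disc} cannot be dropped. Some restriction on $Z$ is needed for chains to exist at all: if $d=1$, $V\ge0$ and $Z=\{\pm2\}\cup[-1,1]$, no chain joins $-2$ to $2$.

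Resolutions with time-dependent profiles are familiar for the harmonic map heat flow \cite{JLS}. Nonconvergence for smooth nonlinearities is known on bounded domains \cite{PR}, and a counterexample to fixed-profile resolution for a wave equation is given in \cite{CHS}. The idea of prescribing the solution first, and of recovering the potential through an isometric embedding theorem, is due to Tao \cite{T1,T2}.

\subsubsection{Some unsolved questions}

I do not know whether \hyp{star} is needed for the equality of energies, or whether the first half of \hyp{sep} is needed for convergence to a terrace. The potentials of Theorem~\ref{thm3} are not analytic, and no attempt was made to lower $d$. The analytic case, including the Ginzburg--Landau examples of \cite{R}, is not settled here. Neither is the third question of \cite{R}, on the convergence of positions.

\subsection{Organization of the paper}

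Section~\ref{s3} gathers the basic estimates. The equivalences of Theorem~\ref{thm1} are proved in Section~\ref{s4}, the approach to connections in Section~\ref{s5}, and the statements on chains and terraces in Section~\ref{s6}. Section~\ref{s7} contains the counterexamples.

\section{Preliminaries}\label{s3}

Fix a bistable solution and a speed $c$ as in (F2). The letter $C$ denotes constants independent of $t$. Let $J(t)=[-ct,ct]$ and
\[
K(t)=\int_{J(t)}k\,dx,\qquad\Delta(t)=\int_{J(t)}|u_t|^2dx,\qquad\eta(t)=\sup_x|H|,\qquad\mu(t)=\sup_x|u_t| .
\]
By interpolation between (F1) and (F2), and after decreasing $\nu$, the functions $u_x$, $u_{xx}$ and $u_t$ are $O(e^{-\nu t})$ outside $J(t)$. The function $v=u_t$ is a bounded solution of $v_t=\D v_{xx}-D^2V(u)v$. By interior parabolic estimates it belongs to $W^{2,1}_{p,\rm loc}$ for all finite $p$, and $v_x$ is bounded for $t\ge2$. The identities
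\begin{equation}\label{ids}
e=k-H,\qquad H_x=u_x\cdot u_t,\qquad e_t=(\D u_x\cdot u_t)_x-|u_t|^2
\end{equation}
give
\begin{equation}\label{basic}
\E'=-\Delta+O(e^{-\nu t}),\qquad\eta\le C\sqrt{K\Delta}+Ce^{-\nu t}.
\end{equation}

\begin{lemma}[energy and dissipation control the kinetic energy]\label{key}
If $0\le\ell\le ct$ and $V(u(x,t))\ge0$ for $|x|\ge\ell$, then
\[
K(t)\le4\E(t)+C\ell^2\Delta(t)+Cte^{-\nu t},
\]
with $C$ independent of $\ell$.
\end{lemma}

\begin{proof}
We have $e\ge k/2$ for $|x|\ge\ell$, and $e\ge k-\eta$ everywhere. So $\E\ge K/2-2\ell\eta$. By \eqref{basic}, $2\ell\eta\le K/4+C\ell^2\Delta+Cte^{-\nu t}$.
\end{proof}

\begin{lemma}[dissipation]\label{diss}
If $\E_\infty>-\infty$, then $\Delta$ and $\mu^2$ are integrable at infinity and tend to $0$.
\end{lemma}

\begin{proof}
The function $\Delta$ is integrable by \eqref{basic}. The equation for $v=u_t$ gives
\[
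\Delta'+2\int_{J(t)}|v_x|_\D^2\,dx\le C\Delta+Ce^{-\nu t}.
\]
Hence $\Delta\to0$, and $t\mapsto\int_{J(t)}|v_x|^2$ is integrable. The Sobolev inequality on $J(t)$ shows that $\mu^2$ is integrable. Finally $\mu\to0$, because $\Delta\to0$ and $v_x$ is bounded.
\end{proof}

A \emph{limit profile} is a limit in $C^2_{\rm loc}$ of functions $u(x_n+\cdot,t_n)$ with $t_n\to\infty$. By (F1), every such sequence has a convergent subsequence. If $\E_\infty>-\infty$, limit profiles are stationary by Lemma~\ref{diss}. The next statement is a variant of the clearing-out lemmas of \cite{BOS,R}.

\begin{lemma}[cost of an excursion]\label{clear}
Assume $\E_\infty>-\infty$, and let $O$ be an open neighbourhood of $Z$. There is $\kappa>0$ such that, for all large $t$ and every interval $I$ of length between $1$ and $2$,
\[
\sup_I|H|\le\kappa\quad\text{and}\quad u(I,t)\not\subset O\quad\Longrightarrow\quad\int_Ik\,dx\ge4\kappa .
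\]
\end{lemma}

\begin{proof}
Otherwise some limit profile has zero Hamiltonian and is constant on an interval, with a value outside $O$. This value is a critical point of $V$ at which $V=0$, a contradiction.
\end{proof}

\section{Finite asymptotic energy and absence of invasion}\label{s4}

\subsection{Motion of plateaus}

Assume $\E_\infty>-\infty$. Let $p$ be a star-shaped minimum, for instance $m_\pm$, and let $r>0$ be so small that \eqref{star} holds for $0<|u-p|_\D\le r$. A \emph{plateau} at time $t$ is a connected component of $\{x:|u(x,t)-p|_\D<r\}$ of length greater than $1$. The function $f=\frac12|u-p|_\D^2$ satisfies
\begin{equation}\label{fxx}
f_{xx}=k+(u-p)\cdot\bigl(\nabla V(u)+u_t\bigr).
\end{equation}

\begin{lemma}[plateaus move slowly]\label{plateau}
There is a time $T$ such that every plateau at a time $t\ge T$ can be continued, forward and backward, as long as $t\ge T$ and its length exceeds $1$. Its infinite endpoints remain infinite. Its finite endpoints are $C^1$ functions of $t$, with speed at most $C\mu(t)$.
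\end{lemma}

\begin{proof}
By \eqref{star}, \eqref{fxx} and Lemma~\ref{diss}, there is $\theta>0$ such that, for large $t$, $f_{xx}\ge\theta$ wherever $r/2\le|u-p|_\D\le r$. Let $a$ be a finite left endpoint of a plateau. Since $u_x$ is bounded, $f_{xx}\ge\theta$ on $[a,a+\lambda]$ for a fixed $\lambda\in(0,1]$. As $f(a+\lambda)\le f(a)$, it follows that $f_x(a)\le-\theta\lambda/2$. Right endpoints are treated in the same way.

We have $|f_t|\le C\mu$, and by (F2) the level set $\{f=r^2/2\}$ lies in $J(t)$ for large $t$. The implicit function theorem therefore gives the local continuation and the bound on the speed. At a limit time the endpoints converge, and $f\le r^2/2$ between them. Equality at an interior point is impossible, since $f_{xx}>0$ there. So the limit interval is again a component.
\end{proof}

Apply this to the plateaus at $m_\pm$ which contain the two ends of space. Since $\mu^2$ is integrable, $\int_T^t\mu=o(\sqrt t)$. Hence there is a function $\ell$ such that, for large $t$,
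\begin{equation}\label{ell}
|u(x,t)-m_\pm|_\D<r\ \text{ for }\pm x\ge\ell(t),\qquad\ell(t)\to\infty,\qquad\ell(t)=o(\sqrt t).
\end{equation}

\begin{lemma}[outer plateaus]\label{outer}
Let $r$ be small. If $|u(\cdot,t)-m_+|_\D\le r$ on $[a,\infty)$ and $[a,a+R]\subset J(t)$, then
\[
\int_{a+R}^{ct}\bigl(k+|u-m_+|^2\bigr)dx\le C\bigl(R^{-1}+\Delta(t)+e^{-\nu t}\bigr).
\]
The symmetric statement holds for $m_-$.
\end{lemma}

\begin{proof}
Since $m_+$ is nondegenerate, \eqref{fxx} gives $k+|u-m_+|^2\le Cf_{xx}+C|u_t|^2$ on $[a,\infty)$. Multiply by $\min(1,(x-a)/R)$ and integrate over $[a,ct]$. The integral involving $f_{xx}$ equals $f_x(ct)-(f(a+R)-f(a))/R$.
\end{proof}

\subsection{Proof of the equivalences}

Assume (a). Lemma~\ref{outer} with $a=R=\ell(t)$ gives
\begin{equation}\label{out2}
\int_{2\ell\le|x|\le ct}\bigl(k+|V(u)|\bigr)dx\to0,\qquad\sup_{\pm x\ge2\ell}|u-m_\pm|\to0 .
\end{equation}
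In particular (c) holds. Define
\begin{equation}\label{G}
G=\{t\ge1:t\,\Delta(t)\le1\}.
\end{equation}
Then $\int_{[1,\infty)\setminus G}dt/t\le\int_1^\infty\Delta<\infty$, and $\ell^2\Delta\to0$ along $G$. By Lemma~\ref{key},
\begin{equation}\label{KG}
0\le K(t)\le4\E_\infty+o(1)\quad\text{as }t\to\infty\text{ in }G.
\end{equation}
This proves (b), which trivially implies (a).

Now assume (c), and suppose that $\E_\infty=-\infty$. Lemma~\ref{key} with $\ell=\eps\sqrt t$ and $\eps$ small gives $\Delta\ge-3\E/t$ for large $t$. By \eqref{basic}, $(-\E)'\ge2(-\E)/t$ for large $t$, so that $-\E\ge t^2/C$. This contradicts the bound $|\E|\le Ct$.

\section{Approach to the set of connections}\label{s5}

In this section and the next, $\E_\infty$ is finite and $G$ is the set \eqref{G}.

\subsection{Most times}

By \eqref{basic} and \eqref{KG}, $\eta\le C/\sqrt t$ on $G$. With \eqref{out2}, this gives
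\[
\int_{J(t)}|H|\,dx\le4\ell\eta+o(1)\to0\quad\text{along }G.
\]
Since $K-\E=\int_{J(t)}H$, conclusion 1 of Theorem~\ref{thm1} follows. As $K$ is bounded and $\eta\to0$, every limit profile along $G$ is a connection. Conclusion 2 follows by compactness.

\subsection{All times}

\begin{lemma}[no exceptional times]\label{all}
Under \hyp{min}, $K$ is bounded and $\eta\to0$ as $t\to\infty$. Moreover, for large $t$,
\begin{equation}\label{pos}
\int_Ie\,dx\ge\frac12\int_Ik\,dx\quad\text{for every bounded interval $I$ of length at least }1 .
\end{equation}
\end{lemma}

\begin{proof}
Take an open neighbourhood $O$ of $Z$ on which $V\ge0$, and let $\kappa$ be given by Lemma~\ref{clear}. Consider a large time at which $\eta\le\kappa$, and an interval $I$ of length between $1$ and $2$. If $u(I,t)\subset O$, then $e\ge k/2$ on $I$. Otherwise $\int_Ie\ge\int_Ik-2\kappa\ge\frac12\int_Ik$. By subdivision, \eqref{pos} holds at this time. Hence $K\le2\E\le C$, and by \eqref{basic}
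\[
\eta\le C\sqrt\Delta+Ce^{-\nu t}\le\kappa/2 .
\]
The function $\eta$ is continuous and tends to $0$ along $G$. So $\eta\le\kappa$ at all large times, and the estimates above hold at all these times.
\end{proof}

Under \hyp{min}, therefore, every limit profile is a connection, and conclusion 2 of Theorem~\ref{thm1} holds with $G=[1,\infty)$.

\section{Convergence towards terraces and value of the asymptotic energy}\label{s6}

Throughout this section $Z$ is finite. Call a sequence $t_n\to\infty$ \emph{admissible} if it lies in $G$, or if \hyp{min} holds. Along such a sequence, $K$ is bounded and $\eta\to0$.

\subsection{Resolution into chains}

Let $r$ be so small that the closed balls of radius $r$ around the points of $Z$ are disjoint. Put $\Sigma(t)=\{x:\dist(u(x,t),Z)\ge r\}$. By \eqref{out2}, $\Sigma(t)\subset[-2\ell,2\ell]$ for large $t$.

An \emph{$r$-decomposition} of an admissible sequence consists of points $x_1^n<\dots<x_q^n$ with the following properties:
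\begin{itemize}
\item the gaps $x_{i+1}^n-x_i^n$ tend to infinity;
\item $u(x_i^n+\cdot,t_n)$ converges to a nonconstant connection $\phi_i$;
\item $\Sigma(t_n)$ stays within a bounded distance of these points.
\end{itemize}

\begin{lemma}[decompositions]\label{dec}
Every admissible sequence has a subsequence with an $r$-decomposition. For every $r$-decomposition, the $\phi_i$ form a chain of energy at most $\E_\infty$, and the corresponding functions $\mathcal T_n$ satisfy
\[
\limsup_{n\to\infty}\ \sup_x|u(x,t_n)-\mathcal T_n(x)|_\D\le r .
\]
This limit is $0$ if no nonconstant connection stays within distance $r$ of $Z$.
\end{lemma}

\begin{proof}
By Lemma~\ref{clear} and the bound on $K$, the set $\Sigma(t_n)$ is covered by a bounded number of intervals of length $2$. After extraction they fall into clusters of bounded diameter whose mutual distances tend to infinity. Choose a point of $\Sigma(t_n)$ in each cluster and extract again. The limits are connections taking a value outside $Z$, so they are not constant.

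Consider now any $r$-decomposition. For $L$ large, on each component of the complement of $\bigcup_i[x_i^n-L,x_i^n+L]$ the solution stays in a single one of the balls. The centre of that ball is the limit of the adjacent $\phi_i$, so the $\phi_i$ form a chain. At points within a bounded distance of some $x_i^n$, the difference $u-\mathcal T_n$ tends to $0$. At points whose distance to all the $x_i^n$ tends to infinity, $\mathcal T_n$ approaches the centre of the ball containing $u$, and every limit profile there stays in the closed ball. This gives both assertions on $u-\mathcal T_n$.

Finally, the inequality $\sum\E[\phi_i]\le\E_\infty$ follows from $K\to\E_\infty$ along $G$. Under \hyp{min} it follows from \eqref{pos}, applied to the complementary intervals.
\end{proof}

Since $r$ is arbitrarily small, arguing by contradiction gives the resolution into chains of energy at most $\E_\infty$. It holds along $G$ in general, and at all times under \hyp{min}.

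\subsection{Value of the asymptotic energy}

\begin{lemma}[virial inequality]\label{virial}
Assume \hyp{star} and let $r$ be small. For each $p\in Z$ there is a matrix $B$ such that, wherever $|u-p|_\D\le r$,
\begin{equation}\label{vir}
\partial_x\bigl(B(u-p)\cdot\D u_x\bigr)\ge\tfrac12k-C|H|-C|u_t| .
\end{equation}
No nonconstant connection stays within distance $r$ of $Z$.
\end{lemma}

\begin{proof}
It suffices to find $B$ and $\gamma>0$ with $Bv\cdot\D v\ge\frac12|v|_\D^2$ for all $v$, and $B(u-p)\cdot\nabla V(u)\ge\gamma V(u)$ near $p$. Indeed, \eqref{vir} then follows from \eqref{sys} and $V=k/2-H$.

At a star-shaped minimum take $B=\mathrm{Id}$. At a nondegenerate critical point with Hessian $A$, take $B=\mathrm{Id}+\eps A$ with $\eps>0$ small. Then
\[
B(u-p)\cdot\nabla V(u)=2V(u)+\eps|A(u-p)|^2+o(|u-p|^2)\ge2V(u).
\]
The last assertion follows by integrating \eqref{vir} along the connection.
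\end{proof}

\begin{proposition}[no energy is left between the connections]\label{energy}
Under \hyp{star}, and for $r$ small, every $r$-decomposition satisfies $\sum_i\E[\phi_i]=\E_\infty$.
\end{proposition}

\begin{proof}
We must show that the integral of $e$ over $J(t_n)\setminus\bigcup_i[x_i^n-L,x_i^n+L]$ tends to $0$ when $n\to\infty$ and then $L\to\infty$. Lemma~\ref{outer} settles the two outer intervals, as well as the case $q=0$. Let $[a,b]=[x_i^n+L,x_{i+1}^n-L]$ be an inner interval.

Suppose first that $t_n\in G$. By \eqref{vir},
\[
\int_a^bk\,dx\le C\bigl(|u_x(a)|+|u_x(b)|\bigr)+C\int_{J(t_n)}|H|\,dx+C\sqrt{\ell\Delta}.
\]
The last two terms tend to $0$. The first tends to $C(|\phi_i'(L)|+|\phi_{i+1}'(-L)|)$, which is small for large $L$. Since $e=k-H$, this case is proved.

Suppose now that \hyp{min} holds, so that all points of $Z$ are star-shaped minima. Then $[a,b]$ lies in a plateau $P$ at some point $p$, of length $o(\sqrt{t_n})$. Let $R\ge1$ and $[x_0-3R,x_0+3R]\subset P$. By Lemmas~\ref{diss} and~\ref{plateau}, the endpoints of $P$ move by at most $C\int_{t_n-R^2}^{t_n}\mu=o(R)$ during the time interval $[t_n-R^2,t_n]$. So $|u-p|_\D<r$ on $[x_0-2R,x_0+2R]\times[t_n-R^2,t_n]$. On this rectangle $0\le k\le2e$, and
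\[
\partial_t\tfrac12|u-p|^2=f_{xx}-k-(u-p)\cdot\nabla V(u)\le f_{xx}-e/C .
\]
Integration against a cutoff at scale $R$ gives
\[
\int_{t_n-R^2}^{t_n}\int_{|x-x_0|\le3R/2}e\,dx\,dt\le CR .
\]
Let $\zeta$ be a cutoff at scale $R$, equal to $1$ for $|x-x_0|\le R$ and to $0$ for $|x-x_0|\ge3R/2$. By \eqref{ids}, $\frac d{dt}\int\zeta^2e\le C\int\zeta_x^2k$. Integrating up to $t_n$ and averaging over the initial time, we obtain
\[
\int_{|x-x_0|\le R}e(x,t_n)\,dx\le CR^{-2}\cdot R=C/R .
\]
The points of $P$ whose distance to $\partial P$ lies in $[2^j,2^{j+1}]$, with $j\ge2$, are covered by a bounded number of such intervals with $R=2^{j-2}$. Summing over $j$ gives $\int_a^be\le C/L$ for large $L$.
\end{proof}

This completes the proofs of Theorem~\ref{thm1} and of the first part of Theorem~\ref{thm2}.

\subsection{Convergence towards a standing terrace}

Assume \hyp{min} and \hyp{sep}. As in \cite{R}, the terrace is built from right to left, using the connectedness of limit sets. The positions must be defined differently, because transversality is not available near a general minimum.

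Take $r$ so small that no nonconstant connection stays within distance $2r$ of $Z$, and that the previous results apply with radius $2r$. Let $g\ge0$ be a smooth function on $\R^d$ which is positive exactly where $\dist(\cdot,Z)>r$. Limit profiles are uniformly bounded and Lipschitz. So there is $\theta>0$ such that $\int g(\phi)\ge\theta$ for every nonconstant limit profile $\phi$.

Suppose that a $C^1$ function $b(t)$ is given such that, for every $R$,
\begin{equation}\label{b}
g(u(\cdot,t))=0\ \text{ on }[b(t)-R,b(t)]\quad\text{for all large }t .
\end{equation}
At the first step, $b(t)=ct$. Put $\Gamma(t)=\int_{-\infty}^{b(t)}g(u)\,dx$. When $\Gamma(t)>0$, let $s(t)=\sup\{x\le b(t):g(u(x,t))>0\}$.

Along any sequence of such times tending to infinity, $b-s\to\infty$. Every limit profile $\phi$ centred at $s$ is nonconstant, because $\dist(\phi(0),Z)=r$, and it satisfies $g(\phi)=0$ on $[0,\infty)$. So for large $t$, either $\Gamma(t)=0$ or $\Gamma(t)\ge\theta/2$. By continuity, the same alternative holds for all large $t$. If it is the first, the construction stops. Otherwise define $y(t)<s(t)$ by
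\begin{equation}\label{y}
\int_{y(t)}^{b(t)}(x-y(t))\,g(u(x,t))\,dx=1 .
\end{equation}
The same compactness argument shows that $s-y$ is bounded, say by $L$. Hence $\int_y^bg(u)\ge1/L$. By the implicit function theorem, $y$ is of class $C^1$ and $|y'|\le C\mu\to0$.

The set $\Omega$ of limit profiles of $u(y(t)+\cdot,t)$ is compact and connected for the topology of compact convergence. Its elements are nonconstant connections with $g(\phi)=0$ on $[L,\infty)$ and $\int_0^\infty\xi\,g(\phi(\xi))\,d\xi=1$. They converge to their limits at $+\infty$ uniformly with respect to $\phi\in\Omega$. Otherwise a limit of translates would be a nonconstant connection staying within distance $r$ of $Z$. So $\Omega$ is also connected for the half-line topology. By \hyp{sep} it consists of translates of one function, and by the integral normalization it is a single function $\phi$.

Choose $L'$ such that $\dist(\phi,Z)<r$ on $(-\infty,-L']$. Then $y(t)-L'$ satisfies \eqref{b}, and the step can be repeated with this function in place of $b$. By Lemma~\ref{clear} and the bound on $K$, the construction stops after finitely many steps. The positions obtained form a $2r$-decomposition of every sequence $t_n\to\infty$, with a fixed chain. Lemma~\ref{dec} and Proposition~\ref{energy} complete the proof of Theorem~\ref{thm2}.

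\section{Counterexamples}\label{s7}

From now on $\D$ is the identity, time is large, and the auxiliary notation of the previous sections is released. With $\LL=\partial_x^2-\partial_t$, the system reads $\LL u=\nabla V(u)$. The solution will be prescribed, and the potential constructed from it. Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=1$ on $[\frac12,\infty)$ and $\chi(x)+\chi(-x)=1$.

\subsection{Set-up}

A smooth function of $(\xi,\tau)$, defined for $|\xi|\le4$ and small $\tau>0$, is \emph{flat} if each of its derivatives is $O(\tau^m)$ for every $m$. It is \emph{tempered} if each derivative is $O(\tau^{-m})$ for some $m$. Flat functions are extended by $0$ to $\tau\le0$. A \emph{clock} is a function $\tau(t)$ decreasing to $0$, with $\tau'=-\rho(\tau)$ and $\rho$ positive and flat.

For the clock $\tau=1/\log t$, let $\F_\beta$ be the class of functions all of whose derivatives are $O(t^{-\beta+\eps})$ for every $\eps>0$. This can be tested with $\partial_\xi$ and $t\partial_t$ in place of $\partial_\xi$ and $\partial_\tau$. We have $\F_\beta\F_{\beta'}\subset\F_{\beta+\beta'}$, $\rho\in\F_1$ and $1/\rho\in\F_{-1}$. For $\beta>0$, the class $\F_\beta$ consists of flat functions and is stable under $\int_0^\tau$.

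Two kinds of frames $\xi=x-X(t)$ will be used, with speed $\sigma=X'$.
\begin{itemize}
\item A \emph{resting} frame has $X=0$ and an arbitrary clock.
\item A \emph{moving} frame has $\tau=1/\log t$ and $\sigma\in\F_1$.
\end{itemize}
In both cases $\LL=\partial_\xi^2+\sigma\partial_\xi+\rho\partial_\tau$.

\begin{lemma}[linear correction]\label{lin}
Let $\lambda\ge1$. Let $f$ be flat, or of class $\F_1$, in the stronger sense that its $\tau$-derivatives obey the corresponding bounds in every $H^j(\R)$. Then the solution of $\LL v-\lambda v=f$ which vanishes at some large initial time has the same property.
\end{lemma}

\begin{proof}
The function $v_k=\partial_\tau^kv$ solves $\LL v_k-(\lambda-k\rho_\tau)v_k=f_k$. Here $f_k$ is the sum of $\partial_\tau^kf$ and of a combination of the $v_i$ and $\partial_\xi v_i$, $i<k$, with bounded coefficients depending on $\tau$ only. So $\frac d{dt}\|v_k\|_{H^j}\le-\frac12\|v_k\|_{H^j}+\|f_k\|_{H^j}$ for large $t$. The logarithmic time derivatives of the weights $\tau^m$ and $t^{-1+\eps}$ tend to $0$. Gr\"onwall's lemma and induction on $k$ conclude.
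\end{proof}

A smooth map of two variables is \emph{free} if its five derivatives of orders one and two are linearly independent at every point. The following is G\"unther's local perturbation theorem \cite{Gu}, in the form needed here.

\medskip\noindent\textbf{G\"unther's theorem.}
\emph{Let $B_R\subset\R^2$ be the open disc of radius $R$, and let $y:\overline B_4\to\R^N$ be smooth and free. There is $\delta>0$ with the following property. For every smooth symmetric tensor $h$ supported in $B_2$ with $\|h\|_{C^3}\le\delta$, there is a smooth map $v$ supported in $B_3$ such that $\partial_i(y+v)\cdot\partial_j(y+v)=\partial_iy\cdot\partial_jy+h_{ij}$.}

\subsection{A kink carrying a clock}

Choose a smooth, even, positive function $\psi_0$, equal to $e^{-|\xi|}$ for $|\xi|\ge\frac12$, such that $\psi_0'<0$ on $(0,\infty)$, $\psi_0''(0)<0$ and $\int_\R\psi_0=2$. Put $z^0(\xi)=\int_0^\xi\psi_0$. For $j=1,2,3$, choose $\psi_j$ smooth, equal to $e^{-j\xi}$ for $\xi\ge-\frac12$ and to $0$ for $\xi\le-1$. Put $\psi_{-j}(\xi)=\psi_j(-\xi)$. On $\R\times\mathbb C^7=\R^{15}$, with coordinates $Y=(z,(y_j)_{|j|\le3})$, let
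\[
W(Y)=W_0(z)+\frac12\sum_j\max(1,j^2)|y_j|^2,\qquad Y^0(\xi,\tau)=\bigl(z^0(\xi),(e^{i\tau}\psi_j(\xi))_{|j|\le3}\bigr).
\]
Here $W_0$ is smooth and even, and equal to $\frac12(|z|-1)^2$ for $|z|\ge\frac12$. Put $K_0=\int_\R|Y^0_\xi|^2d\xi$.

The block $e^{i\tau}\psi$, where $\psi=(\psi_j)_{j\ne0}$, is free. Indeed $\psi,\psi',\psi''$ are everywhere independent, by a Vandermonde determinant, and the five derivatives are $e^{i\tau}$ times $\psi'$, $\psi''$, $-\psi$, $i\psi$, $i\psi'$.

Let $\Lambda=D^2W(1,0)$. Let $Y^1$ solve $\LL Y^1-\Lambda Y^1=-\sigma Y^0_\xi-\rho Y^0_\tau$ as in Lemma~\ref{lin}. It is flat, and of class $\F_1$ in a moving frame. The function $Y=Y^0+Y^1$ satisfies
\begin{equation}\label{Y}
\LL Y=Y^0_{\xi\xi}+\Lambda Y^1\ \text{ on }\R,\qquad\LL Y=\nabla W(Y)\ \text{ for }|\xi|\ge1 .
\end{equation}

The next proposition says that such a kink can exert a prescribed small force $F$ on another field, provided the total force on the kink is balanced.

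\begin{proposition}[realization by an autonomous potential]\label{real}
Let $Q(z,w)$ be smooth on $\R\times\R^n$, and let $w(\xi,\tau)$ be bounded and tempered. Assume that $F=\LL w-\nabla_wQ(z,w)$ and $Q_z=\partial_zQ(z,w)$, evaluated with the component $z$ of $Y$, are flat and vanish for $|\xi|\ge1$. Put
\[
\mathfrak f=\int_{-1}^1(F\cdot w_\xi-Q_z\,z_\xi)\,d\xi .
\]
In a resting frame, assume that $\mathfrak f=0$. In a moving frame, assume that $w,F\in\F_{1/2}$, $Q_z\in\F_1$ and $\sigma K_0+\mathfrak f\in\F_2$.

Then there is a bounded smooth function $\tilde Y$, which differs from $Y$ only for $|\xi|<3$ and only in the components $y_j$ with $j\ne0$, and there is $\Pi\in C_c^\infty(\R^{15}\times\R^n)$ supported in $\{|z|\le z^0(7/2)\}$, such that
\[
\LL(\tilde Y,w)=\nabla(W+Q+\Pi)(\tilde Y,w)\quad\text{for $|\xi|\le4$ and large }t .
\]
\end{proposition}

\begin{proof}
Let $U=(Y,w)$, and let $R=\LL U-\nabla(W+Q)(U)$ be the residual. It vanishes for $|\xi|\ge1$. The plan is to modify $Y$ so that the one-form $R\cdot dU$ becomes exact.

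\emph{Step 1: the defect of exactness.} The function $P^0=\frac12|Y^0_\xi|^2-W(Y^0)$ is independent of $\tau$ and vanishes for $|\xi|\ge1$. Moreover $dP^0=(Y^0_{\xi\xi}-\nabla W(Y^0))\cdot dY^0$. So by \eqref{Y},
\[
R\cdot dU=(\LL Y-\nabla W(Y))\cdot dY+F\cdot dw-Q_z\,dz=dP^0+a\,d\xi+b\,d\tau,
\]
where $a$ and $b$ are flat and vanish for $|\xi|\ge1$. In a moving frame they belong to $\F_1$. Integration in $\xi$ gives
\[
\bar a:=\int a\,d\xi=\sigma\int_\R|Y_\xi|^2d\xi+\rho\int_\R Y_\xi\cdot Y_\tau\,d\xi+\mathfrak f .
\]
In a resting frame, $z$ is odd and $y_j(-\xi)=y_{-j}(\xi)$. Hence $Y_\xi\cdot Y_\tau$ is odd, and $\bar a=0$. In a moving frame, $Y^0_\xi\cdot Y^0_\tau=0$ and $Y^1\in\F_1$, so that $\bar a\in\F_2$.

\emph{Step 2: correction of the induced metric.} The form $\LL Y\cdot dY$ depends only on the Gram matrix $g$ of $(Y_\xi,Y_\tau)$, and it does so linearly. It equals
\[
\alpha[g]=\tfrac12\,dg_{11}+(\sigma g_{11}+\rho g_{12})\,d\xi+(\partial_\xi g_{12}-\partial_\tau g_{11}+\sigma g_{12}+\rho g_{22})\,d\tau .
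\]
Define successively
\begin{gather*}
a_1=\int_{-1}^\xi(a-\bar a\chi')\,d\xi,\qquad b_1=\int_0^\tau b\,d\tau-a_1,\qquad h_{12}=-\frac{\bar a\chi'(\xi)+\sigma b_1}{\rho},\\
I=\int_0^\tau h_{12}\,d\tau,\qquad h_{11}=b_1+I_\xi,\qquad h_{22}=\frac{\sigma_\tau I}{\rho}.
\end{gather*}
All these functions vanish for $|\xi|\ge1$ and are flat. Indeed, in a resting frame $h_{12}=I=h_{22}=0$, and in a moving frame all six belong to $\F_1$. Substitution gives
\begin{equation}\label{exact}
a\,d\xi+b\,d\tau+\alpha[h]=d\bigl(\tfrac12h_{11}+a_1+\sigma I\bigr).
\end{equation}

A flat function multiplied by $\chi(1-\tau/\eps)$ tends to $0$ in every $C^k$ as $\eps\to0$. Cut off $Y^1$ in this way, so that the block $(y_j)_{j\ne0}$ of $Y$ becomes a free map on $\overline B_4$. Then cut off $h$ with a smaller $\eps$, and apply G\"unther's theorem to this block. We obtain $\tilde Y$, smooth across $\tau=0$, whose Gram matrix is $g+h$ for small $\tau$.

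Let $\tilde U=(\tilde Y,w)$, and let $\tilde R$ be its residual. By \eqref{exact}, for small $\tau>0$,
\[
\tilde R\cdot d\tilde U=dP,\qquad P=P^0+\tfrac12h_{11}+a_1+\sigma I-W(\tilde Y)+W(Y).
\]
The functions $P$, $\tilde R$ and $\tilde R\cdot\tilde U$ vanish for $|\xi|\ge3$. They are smooth across $\tau=0$, because $F\cdot w$ is flat.

\emph{Step 3: the potential.} The map $(\xi,\tau)\mapsto(z,\arg y_0)$ differs from $(z^0(\xi),\tau)$ by a flat map. So it is a diffeomorphism on a thin rectangle $[-4,4]\times[-\eps,\eps]$, and for small $\eps$ its image contains $\{|z|\le z^0(7/2),\ |\arg y_0|\le\eps/2\}$. For a point $u$ of $\R^{15}\times\R^n$ satisfying these two inequalities, let $\pi(u)$ be the corresponding value of $(\xi,\tau)$. Put
\[
\Pi(u)=P(\pi(u))+\tilde R(\pi(u))\cdot\bigl(u-\tilde U(\pi(u))\bigr).
\]
This function is smooth and vanishes for $|z|$ near $z^0(7/2)$. Extend it by $0$ to larger $|z|$. Then multiply it by a cutoff in $(y,w)$, compactly supported in $\{y_0\ne0,\ |\arg y_0|<\eps/2\}$ and equal to $1$ near the values taken by $\tilde U$ for $|\xi|\le4$ and small $\tau$. At these values $\nabla\Pi=\tilde R$, because $dP-\tilde R\cdot d\tilde U=0$.
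\end{proof}

\subsection{Proof of the second part of Theorem~\ref{thm3}}

Use a resting frame with $\tau=1/\log t$. Since $\psi_0$ is even, decreasing on $(0,\infty)$, and $\psi_0''(0)<0$, the function $\frac12(\psi_0')^2$ is a smooth function of $\psi_0$. So there is a smooth radial function $Q$ on $\mathbb C$ with $\nabla Q(\psi_0)=\psi_0''$, equal to $\frac12|w|^2$ for $|w|\le e^{-1/2}$ and for large $|w|$. Let
\[
w=e^{i\log t}\psi_0+w^1,\qquad\LL w^1-w^1=\frac it\,e^{i\log t}\psi_0,
\]
with $w^1$ given by Lemma~\ref{lin}. Then $\LL w=e^{i\log t}\psi_0''+w^1$. Hence $F=\LL w-\nabla Q(w)$ is flat and vanishes for $|x|\ge1$. Since $w$ is even, $\mathfrak f=0$.

By Proposition~\ref{real} and \eqref{Y}, the function $u=(\tilde Y,w)$ solves \eqref{sys} on the whole line for large $t$, with $V=W+Q+\Pi$. This potential is coercive, since $\nabla V$ is a positive definite linear map plus a bounded one. After a shift of time, $u$ is a bistable solution connecting the points $m_\pm=(\pm1,0,0)$. It satisfies (c), so that $\E_\infty>-\infty$. Its limit profiles include a circle of stationary solutions with components $z=z^0$ and $w=e^{i\theta}\psi_0$, no two of which are translates of each other. Therefore $u$ approaches no standing terrace.

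It remains to adjust $V$. Let $\mathcal K$ be the compact set of values of limit profiles. At bounded distance from the kink, the components $(z,y_0)$ of $\nabla V(u)=\LL u$ tend to $(\psi_0',\psi_0'')$, which never vanishes. So the only critical points in $\mathcal K$ are $m_\pm$. By Sard's theorem, a small perturbation with compact support disjoint from $\mathcal K$ makes $V$ a Morse function. A second such perturbation moves all the other critical values away from $0$. Neither affects $u$ at large times, and now $Z=\{m_-,m_+\}$.

\subsection{Proof of the first part of Theorem~\ref{thm3}}

Two kinks, located at $\pm X(t)$, will enclose a plateau on which a scalar field $w$ obeys $\LL w=-w$. A third kink, resting at the origin, will excite this field in bursts.

\subsubsection{Motion of the outer kinks}

Let $\lambda_0=\exp(-e^4)$ and
\[
w_*(x,t)=\int_0^{\lambda_0}e^{-\lambda t}\cos\bigl(x\sqrt{1+\lambda}\bigr)\,\lambda^{-\frac12-\frac1{\log\log(1/\lambda)}}\,d\lambda,\qquad A(t)=w_*(0,t).
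\]
Then $\LL w_*=-w_*$. For every $\eps>0$, the derivatives $\partial_x^j(t\partial_t)^k$ of $w_*$ are $O(t^{-1/2+\eps})$, and those of $w_*-A\cos x$ are $O((1+|x|)t^{-3/2+\eps})$. Define $X$ by
\[
X'=\sigma=A^2/(2K_0),\qquad X(1)=0 .
\]
Then $\sigma\in\F_1$ and $X\in\F_0$. In this moving frame,
\begin{equation}\label{wstar}
w_*\in\F_{1/2},\qquad w_*-A\cos x\in\F_{3/2}.
\end{equation}
Restricting the integral to $[1/t,2/t]$ gives $A\ge C^{-1}t^{-1/2+1/\log\log t}$. Since $A$ decreases, for large $t$
\begin{equation}\label{X}
X(t)\ge t^{1/\log\log t}.
\end{equation}

\subsubsection{The central clock}

Let $\theta\ge0$ be smooth, supported in $[-\frac34,\frac34]$, with $\sum_{n\in\mathbb Z}\theta(s-n)=1$. Thus $\theta=1$ on $[-\frac14,\frac14]$. Put
\[
\Theta(s)=\sum_{n\ge0}\theta(s-n)\bigl[n^2+\log\cosh(2^n(s-n))\bigr],\qquad t(s)=\int_0^se^{\Theta},\qquad t_n=t(n).
\]
For large $s$ we have $(s-1)^2\le\Theta\le C2^s$, $|\Theta'|\le C2^s$ and $|\Theta^{(k)}|\le C_k2^{ks}$. Moreover $\Theta\ge2^s/C$ when $s$ is at distance at least $\frac18$ from the integers. It follows that $\tau=1/s$ is a clock, with $\rho=s^{-2}e^{-\Theta}$, and that
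\begin{equation}\label{ts}
2^s/C\le\log t(s)\le C2^s,\qquad|t^{(k)}(s)|\le C_k2^{ks}\,t(s).
\end{equation}
In particular $w_*$ is flat in the resting frame with this clock. The same bounds give
\begin{align}
|t-t_n|&\ge\exp\bigl(2^{\max(s,n)}/C\bigr)&&\text{if }|s-n|\ge\tfrac14\text{ and $n$ is large},\label{far}\\
t-t_n&=T_+-T_-,\quad T_\pm=2^{-n-1}e^{n^2\pm2^n(s-n)}&&\text{if }|s-n|\le\tfrac14 .\label{near}
\end{align}

\subsubsection{The bursts}

Let $\kappa(\omega)=i\sqrt{1-i\omega}=i+\omega/2+O(\omega^2)$, so that $e^{i\omega t-\kappa(\omega)x}$ solves $\LL w=-w$. Take a nonnegative $\beta\in C_c^\infty(1,2)$ with $\int\beta=1$. With $N_n=2^n/n^2$ and $n_0$ large, define for $x\ge-4$
\[
w_n(x,t)=\operatorname{Re}\int_0^\infty e^{i\omega(t-t_n)-\kappa(\omega)x}\,\beta\Bigl(\frac{-\log\omega}{N_n}\Bigr)\frac{d\omega}{N_n\,\omega},\qquad w^\sharp=\sum_{n\ge n_0}w_n .
\]

\begin{lemma}[large response to a flat forcing]\label{burst}
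The function $w^\sharp$ is smooth, solves $\LL w^\sharp=-w^\sharp$, and has the following properties.
\begin{itemize}
\item[\rm(i)] $|w^\sharp|\le1+o(1)$ as $t\to\infty$, and $w^\sharp(x,t_n)\to\cos x$ locally uniformly.
\item[\rm(ii)] In the moving frame, $w^\sharp$ belongs to all the classes $\F_m$.
\item[\rm(iii)] In the resting frame with the clock $1/s$, $w^\sharp$ is tempered and its odd part is flat.
\end{itemize}
\end{lemma}

\begin{proof}
The integral defining $w_n$ is taken with respect to a probability measure on $[e^{-2N_n},e^{-N_n}]$, where $\operatorname{Re}\kappa\ge\omega/4$. Repeated integration by parts in $\omega$ gives, for $x\ge-4$ and all $j,k,m$,
\begin{equation}\label{wn}
|\partial_x^j\partial_t^kw_n|\le C_{j,k,m}\exp\bigl(-e^{-2N_n}x/8\bigr)\bigl(1+e^{-2N_n}|t-t_n|\bigr)^{-m}.
\end{equation}
By \eqref{far} and \eqref{ts}, the sum of the terms with $|s-n|\ge\frac14$ is $O(t^{-m})$ for every $m$, together with all its derivatives in $x$, $t$ or $s$. So only the term with $|s-n|\le\frac14$, if there is one, matters. Assertion (i) is then clear from the formula.

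For this term, \eqref{X} and \eqref{ts} give $\log X\ge2^n/(Cn)$. Hence $e^{-2N_n}(X-4)\ge e^{N_n}$ for large $n$, and (ii) follows from \eqref{wn}.

For (iii), let $|x|\le4$ and $0\le s-n\le\frac14$. (For $s\le n$, exchange the roles of $T_\pm$.) By \eqref{near} and the substitution $\omega=\lambda/T_+$,
\[
w_n=\operatorname{Re}\int_0^\infty e^{i\lambda}\,e^{-i\omega T_--\kappa(\omega)x}\,\beta\Bigl(\frac{\log T_+-\log\lambda}{N_n}\Bigr)\frac{d\lambda}{N_n\lambda}.
\]
On the support, $\omega$ and $\omega T_-$ are at most $e^{n^2-N_n}$, and at fixed $\lambda$ each derivative in $s$ costs a factor $O(2^n)$. So the second exponential can be replaced by $e^{-ix}$ at the price of a flat error. What remains is $c_n(s)\cos x+d_n(s)\sin x$, where
\[
\partial_s^k(c_n+id_n)=n^{2k}\int_0^\infty e^{i\lambda}\,\beta^{(k)}\Bigl(\frac{\log T_+-\log\lambda}{N_n}\Bigr)\frac{d\lambda}{N_n\lambda}.
\]
Thus $|\partial_s^kc_n|\le n^{2k}\|\beta^{(k)}\|_{L^1}$. Since $\sin\lambda/\lambda$ has a bounded primitive, an integration by parts gives
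\[
|\partial_s^kd_n|\le Cn^{2k}\|\beta^{(k+1)}\|_{L^1}/N_n ,
\]
which decays faster than any power of $s$. This proves (iii).
\end{proof}

\subsubsection{End of the proof}

Take three copies $Y_-,Y_c,Y_+$ of the kink. The copy $Y_c$ uses the resting frame with the clock $1/s$. The copy $Y_+$ uses the moving frame, and $Y_-(x,t)=Y_+(-x,t)$. Let $\Gamma\in C_c^\infty(\R)$ be equal to $w^2$ for $|w|\le2$, and put
\begin{gather*}
w(x,t)=\chi(X(t)-|x|)\bigl[w_*(x,t)+\chi(x)w^\sharp(x,t)+\chi(-x)w^\sharp(-x,t)\bigr],\\
Q=\tfrac12w^2-\chi(-z_-)\chi(-z_+)\Gamma(w).
\end{gather*}
The function $w$ is even, and $|w|\le3/2$ for large $t$. For $|x|\le X-1$ we have $z_\pm<-\frac12$, so that $Q=-\frac12w^2$. For $|x|\ge X+1$ we have $w=0$. Therefore $\LL w=Q_w$ and $\partial_{z_\pm}Q=0$ wherever $x$ is at distance at least $1$ from $0$ and from $\pm X$. Let us check the hypotheses of Proposition~\ref{real} near each kink.

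\emph{Central kink.} Here $Q=-\frac12w^2$ and $w=w_*+w^\sharp_{\rm even}+(2\chi-1)w^\sharp_{\rm odd}$. Both parts of $w^\sharp$ solve $\LL w=-w$. Hence
\[
F=2\chi''w^\sharp_{\rm odd}+4\chi'\partial_xw^\sharp_{\rm odd},
\]
which is flat by Lemma~\ref{burst}. The function $w$ is tempered, and $\mathfrak f=0$ by evenness.

\emph{Right kink.} Here $\chi(-z_-)=1$. By \eqref{wstar} and Lemma~\ref{burst}, we have $w,F\in\F_{1/2}$ and $Q_z\in\F_1$. Moreover, modulo $\F_2$,
\[
\mathfrak f=\bigl[\tfrac12w_\xi^2-Q\bigr]_{-1}^{1}+\int_{-1}^1(\sigma w_\xi+\rho w_\tau)w_\xi\,d\xi\equiv-\tfrac12(w_\xi^2+w^2)\big|_{\xi=-1}\equiv-\tfrac12A^2=-\sigma K_0 .
\]
This is the required balance of forces. The left kink follows by reflection.

Proposition~\ref{real} provides $\tilde Y_c$, $\tilde Y_+$, $\Pi_c$ and $\Pi_+$. Put $\tilde Y_-(x,t)=\tilde Y_+(-x,t)$ and
\[
V=W(Y_-)+W(Y_c)+W(Y_+)+Q+\Pi_+(Y_-,w)+\Pi_c(Y_c,w)+\Pi_+(Y_+,w).
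\]
Each of the last three terms vanishes near $u(x,t)$ when $x$ is at distance at least $4$ from the corresponding kink. So $u=(\tilde Y_-,\tilde Y_c,\tilde Y_+,w)$ solves \eqref{sys} in $\R^{46}$ for large $t$. As before, $V$ is coercive.

The solution connects the nondegenerate minima $(z_-,z_c,z_+)=(1,-1,-1)$ and $(-1,1,1)$, all other coordinates being $0$, and $V$ vanishes at both. Since $X=t^{o(1)}$, it satisfies (c), so that $\E_\infty>-\infty$. Near the kinks, limit profiles meet no critical point, as in the previous subsection. Away from the kinks, they lie in regions where $V$ is a nondegenerate quadratic polynomial. So $V$ can again be made a Morse function without changing $u$ at large times.

Finally, let $x_n\in2\pi\mathbb N$ tend to infinity slowly enough. By Lemma~\ref{burst}, $u(x_n+\cdot,t_n)$ converges locally uniformly to the stationary solution with $(z_-,z_c,z_+)=(-1,1,-1)$, all $y_j$ equal to $0$, and $w=\cos x$. Along it $V=-\frac12w^2$, so its Hamiltonian is $\frac12(\sin^2x+\cos^2x)=\frac12$. Theorem~\ref{thm3} is proved.

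\end{document}
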